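\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\Large \bf The WDVV Equations in Five-Dimensional\\[2mm]
Supersymmetric Yang-Mills Theory\\[2mm]
with Any Simple Gauge Group}
\end{center}
\vskip3cm
\begin{abstract}
We prove the WDVV equations for the Seiberg-Witten prepotential of
five-dimensional supersymmetric Yang-Mills theory on a circle, with the gauge
coupling as one of the variables. The proof is exact in the instanton expansion
and is the same for all simple gauge groups. The curves are obtained by folding
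a simply laced affine Dynkin diagram with an element of the center. For $F_4$
and $G_2$ they are a new proposal, and we show that they reproduce the
perturbative prepotential, the one-instanton term and the exact
four-dimensional curves. The proof also gives the four-dimensional WDVV
equations for all simple gauge groups.
\end{abstract}
\end{titlepage}
\baselineskip=0.65cm

In the Seiberg-Witten (SW) solution of $N=2$ Yang-Mills theory, the prepotential
is encoded in the periods of a family of Riemann surfaces \cite{SeWi}. In four
dimensions these are Toda spectral curves \cite{MaWa}, and the prepotential
satisfies the generalized WDVV equations. Marshakov, Mironov and Morozov found
this for the classical gauge groups \cite{MMM}. Ito and Yang derived it for all
$ADE$ groups from the chiral ring of Landau-Ginzburg models \cite{IY}, and their
method was completed for $B_r$, $C_r$ and $F_4$ by separate calculations
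\cite{HKM}. Much less is known about the five-dimensional theory on a circle
\cite{Ne}, of which the four-dimensional theory is a limit. The $SU(N)$ theory
was treated in \cite{MMM}. For other groups the perturbative prepotential solves
the WDVV equations once an extra variable is added \cite{HM}, and this solution
is related to the Frobenius manifolds of extended affine Weyl groups
\cite{DZ},\cite{BMS}. Brini and Osuga proposed Picard-Fuchs equations for the
exact periods and tested them in examples \cite{BO}. Granting their proposal,
the argument of \cite{IY} would apply to the $ADE$ groups. They also found that
for non-simply laced groups the twisted relativistic Toda curves give the wrong
perturbative prepotential, and they posed the determination of the $F_4$ and
$G_2$ curves as an open problem.

In this paper we write down a five-dimensional curve for every simple gauge
group and prove that its exact prepotential satisfies the WDVV equations. For
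the classical and $E$-type groups these are the known curves. For $F_4$ and
$G_2$ they come from $E_7$ and $E_6$, and to our knowledge they are new. We then
compare the prepotential with gauge theory at one loop, at one instanton and in
the four-dimensional limit. As in \cite{IY}, the prepotential is defined by the
periods of the curve. We do not prove that it agrees with instanton counting
beyond one instanton at finite radius.

We first construct the curves. Let $\tG$ be a simply connected, simply laced
simple group of rank $n$, with Cartan subalgebra $\hh$ and roots $\beta$. We
identify $\hh$ with its dual by the invariant form with $(\beta,\beta)=2$. Let
$\varpi_j$ be the fundamental weights, numbered as in \cite{Bo}, let
$\rho=\sum_j\varpi_j$, and let $\chi_j(x)$ be the trace of $e^x$ in the $j$-th
fundamental representation. Recall that $(\chi_1,\ldots,\chi_n)$ identifies the
quotient of $\hh$ by the affine Weyl group with ${\bf C}^n$, and that its
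Jacobian is a constant times $D^{1/2}$, where
\beq
D(x)=\prod_{\beta>0}\left(2\sinh\frac{(\beta,x)}{2}\right)^2 .
\eeq

A central element of $\tG$ of order $m$ defines an affine isometry $\sigma$ of
$\hh$ which preserves the fundamental alcove and permutes the nodes
$0,1,\ldots,n$ of the affine Dynkin diagram. Its linear part $\sigma_0$ lies in
the Weyl group, and it multiplies each $\chi_j$ by an $m$-th root of unity. We
call $\chi_j$ neutral if it is invariant and charged otherwise. To a gauge group
$G$ of rank $r$ we assign $\tG$, $\sigma$ and two nodes $k,k^*$ as follows:
\beq
\begin{array}{c|c|c|c|c|c}
G & \tG & m & \sigma & k & k^* \\ \hline
A_r & A_r & 1 & 1 & \mbox{any} & k\\
A_r & A_{2r+1} & 2 & i\to i+r+1 & \mbox{odd} & k\\
D_r\ (r\geq4) & D_r & 1 & 1 & r-2 & k\\
E_r & E_r & 1 & 1 & 4 & k\\
B_r\ (r\geq3) & D_{2r} & 2 & i\to 2r-i & 2r-3 & k\\
C_r\ (r\geq2) & D_{r+2} & 2 & (0,1)(r+1,r+2) & r+2 & k\mbox{ or }k-1\\
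F_4 & E_7 & 2 & (0,7)(1,6)(3,5) & 5 & k\\
G_2 & E_6 & 3 & (0,1,6)(2,3,5) & 3 & 5
\end{array}
\label{table}
\eeq
In each case exactly $r$ characters are neutral. They are those with
$j=1,3,4,6$ for $F_4$ and $j=2,4$ for $G_2$. After replacing $\sigma$ by
$\sigma^{-1}$ if necessary, $\chi_k$ is multiplied by $\omega=e^{2\pi i/m}$ and
$\chi_{k^*}$ by $\omega^{-1}$. Let $\iota$ be the identity if $k^*=k$, and
otherwise the involution of the finite Dynkin diagram which exchanges $k$ and
$k^*$. It preserves each orbit of $\sigma$ on the nodes, and hence fixes every
fixed point of $\sigma$.

The curve and the SW differential are
\beq
\chi_j(x)=u_j+\mu\left(\delta_{jk}\,z+\frac{\delta_{jk^*}}{z}\right),
\quad j=1,\ldots,n,
\qquad \lambda_{SW}=\frac{x}{2\pi i}\frac{dz}{z},
\label{curve}
\eeq
where $u_j=0$ for the charged characters. The remaining $u_j$ are the Coulomb
moduli. We put $\mu=e^s$ and $z=e^\zeta$, and $q=\mu^2$ will be the instanton
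counting parameter. This is a cameral curve in the sense of \cite{Do}. A plane
model is given by $\det(y-e^x)=0$ in a representation of $\tG$.

For $m=1$, (\ref{curve}) is the relativistic Toda curve
\cite{Ne},\cite{BB},\cite{BO}. The first two rows of (\ref{table}) give the
$SU(r+1)$ curves with Chern-Simons levels $-r,\ldots,r$. For $B_r$ and $C_r$ we
take the vector representation of $D_n$ and use
$\chi_{n-1}\chi_n=e_{n-1}+e_{n-3}+\cdots$ and
$\chi_{n-1}^2+\chi_n^2=e_n+2e_{n-2}+2e_{n-4}+\cdots$, where $e_j$ is the
character of its $j$-th exterior power. With $P$ a monic polynomial of degree
$r$, we find
\begin{align}
B_r:&\quad P(y^2+y^{-2})=\mu\,(z+z^{-1})(y+y^{-1})(y-y^{-1})^2,\nonumber\\
C_r:&\quad (y-y^{-1})^2P(y+y^{-1})+(-1)^r q\,(z^2+z^{-2}+c)=0,
\end{align}
where $c=2$ for $k^*=k$ and $c=-y-y^{-1}$ for $k^*=k-1$. These are the
five-brane curves \cite{brane}, written in the variable $-y^2$ for $B_r$. The
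two values of $c$ correspond to the two discrete theta angles.

Let us see how the roots of $G$ appear. Each orbit $O$ of $\sigma$ consists of
$1$ or $m$ mutually orthogonal nodes. The fixed points of $\sigma$ form an
affine subspace of dimension $r$, which cuts the alcove in a simplex. Its walls
are the zeros of the functions $\alpha_O=\sum_{i\in O}\beta_i$, where $\beta_i$
are the simple affine roots. The gradient of $\alpha_O$ has squared length
$2|O|$. One reads off from (\ref{table}) that the $\alpha_O$ are the simple
roots of the untwisted affine root system of $G$, with the same null root
$2\pi i$ as for $\tG$. For example, the orbits $\{0,7\}$, $\{1,6\}$, $\{3,5\}$,
$\{4\}$, $\{2\}$ of $E_7$ form a chain with marks $1,2,3,4,2$. This folding is
familiar from other contexts \cite{fold}.

The reflection in a wall is induced by the product of the reflections in
$\beta_i$, $i\in O$, and $D$ vanishes on that wall to order $2|O|$. The
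reflected simplices tile the real form of the fixed subspace, so $D$ vanishes
only on the images of the walls. Write the fixed subspace as $x_*+V$, where
$x_*$ is the vertex opposite to the wall of the node $0$. Then
\beq
D(x_*+a)={\rm const}\prod_{\alpha\in\Delta_+}
\left(2\sinh\frac{\alpha(a)}{2}\right)^{(\alpha,\alpha)},\qquad a\in V,
\label{Dfixed}
\eeq
because the ratio of the two sides is a Weyl invariant Laurent polynomial
without zeros. Here $\Delta_+$ is the set of positive roots of $G$, and the long
roots have $(\alpha,\alpha)=2m$.

On $x_*+V$ the charged characters vanish, and the neutral ones are local
coordinates wherever $D\neq0$. Near such a point and for small $\mu$,
(\ref{curve}) has a unique solution $x=\phi(z)$, which is holomorphic in $u$,
$\mu z$ and $\mu/z$. Uniqueness gives
\beq
\phi(\omega z)=\sigma\phi(z),\qquad \phi(1/z)=\iota\phi(z)
\label{sym}
\eeq
near $|z|=1$. The Laurent expansion of $\phi$ therefore has the form
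\beq
\phi(z)=x_*+a+\sum_{l\neq0}\phi_l\,z^l,\qquad a\in V,\qquad
\phi_{-l}=\iota\phi_l .
\label{laurent}
\eeq
Up to the constant $x_*$, the components $a_1,\ldots,a_r$ of $a$ are the
$A$-periods of $\lambda_{SW}$. Together with $a_0=s$ they are local coordinates
on the space of moduli $(u,\mu)$. Unless stated otherwise, $X,Y,Z,W$ denote
constant vector fields in these coordinates. They act at fixed $z$. The mean
over $|z|=1$ is written $\bra\cdots\ket$.

Next we need the behavior at $z=\infty$. Put $w=\mu z$ and
\beq
x=\nu\log w+\psi,\qquad \nu=\frac{\varpi_k}{(\varpi_k,\varpi_k)},
\eeq
and divide the $j$-th equation of (\ref{curve}) by $w^{(\varpi_j,\nu)}$. All
these exponents are positive, and $(\varpi_k,\nu)=1$. Up to negative fractional
powers of $w$, the equations become $\chi^L_j(\psi)=\delta_{jk}$. Here $L$ is
the Levi subgroup obtained by deleting the node $k$ from the finite diagram, and
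$\chi_j^L$ is its character with highest weight $\varpi_j$.

In every row of (\ref{table}) the semisimple part of $L$ is a product of groups
$SL(l)$. Hence there is a solution $\psi_\infty$, orthogonal to $\nu$, for which
$e^{\psi_\infty}$ has the characteristic polynomial $y^l\pm1$ in each factor.
This element is regular in $L$, so the implicit function theorem applies. Every
branch of $\phi$ is thus an affine Weyl transform of
\beq
\phi=(\zeta+s)\,\nu+\psi_\infty+O(z^{-\delta}),\qquad \delta>0.
\label{infty}
\eeq
The vector $\psi_\infty$ does not depend on the moduli. The remainder is a
convergent series in a fractional power of $1/z$ and is holomorphic in the
moduli.

It follows that $D(\phi(z))$ is a Laurent polynomial in $z$ whose leading term
is a nonzero constant times $w^N$, where
\beq
N=\frac{(2\rho,\varpi_k)}{(\varpi_k,\varpi_k)}=m(r+1).
\label{count}
\eeq
To check the last equality, note that the ratio is $n+1$ for every node of
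$A_n$. For $D_n$ it is $2n-k-1$ if $k\leq n-2$ and $2n-2$ for a spinor node. For
the node $4$ of $E_6,E_7,E_8$ it is $42/6$, $96/12$, $270/30$. For the node $5$
of $E_7$ it is $75/(15/2)=10$, and for the node $3$ of $E_6$ it is
$30/(10/3)=9$.

By (\ref{sym}), $D(\phi(z))$ is a function of $z^m$ and is invariant under
$z\to1/z$. It has no zeros on the unit circle. Let $\mathcal R$ be the region
$|z|\geq1$ modulo $z\to\omega z$. Then $D$ has $r+1$ zeros in $\mathcal R$,
counted with multiplicity, which is exactly the number of moduli. We call them
branch points and denote their positions by $\zeta_p$.

Continuation along a loop in $\mathcal R$ which avoids the branch points
transforms $\phi$ by an affine isometry. Its linear part $M$ lies in the Weyl
group of $\tG$. By a section we mean a multivalued $\hh$-valued function on
$\mathcal R$ with the linear monodromy $M$. For example, $X\phi$, $XY\phi$ and
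$\pa_\zeta\phi$ are sections, and the inner product of two sections is
single-valued. We now establish three properties.

(i) {\it No nonzero vector is invariant under all $M$.} Let $v$ be invariant.
The boundary circle has $M=\sigma_0$, so $v\in V$ and $\iota v=v$. The monodromy
around a branch point fixes the limiting value of $\phi$ there. Hence $(\phi,v)$
is single-valued and bounded near this point, and so it is holomorphic in $z$
and the moduli. Take $Y$ with $Ys=0$. The function $(Y\phi,v)$ is then
holomorphic on $\mathcal R$ and vanishes at infinity by (\ref{infty}). It
extends to the whole sphere by (\ref{sym}), and is therefore zero. Its mean is
$(Ya,v)$ with $Ya\in V$ arbitrary, so $v=0$.

(ii) {\it For generic moduli there are $r+1$ distinct branch points, and
$\zeta_0,\ldots,\zeta_r$ are local coordinates.} Choose moduli near which the
number of distinct branch points is constant. Near each of them $\phi$ is
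holomorphic in the moduli and in a root of $\zeta-\zeta_p$. Suppose a tangent
vector $Z$ satisfies $Z\zeta_p=0$ for all $p$. Then $Z\phi$ is bounded on
$\mathcal R$. Its squared Hermitian norm is single-valued, bounded and
subharmonic, and it extends to the sphere by (\ref{sym}). The norm is thus
constant, which forces $Z\phi$ to be constant. By (i) we have $Z\phi=0$, and
then $Z=0$ by (\ref{curve}). So the $d\zeta_p$ span a space of dimension $r+1$,
and by (\ref{count}) there are at most $r+1$ of them.

In particular, the zeros of $D$ are simple. Only one pair of roots $\pm\beta_p$
has $e^{(\beta_p,\phi)}=1$ at $\zeta_p$, the local monodromy is a reflection, and
\beq
\phi=\tfrac12\,b(\zeta)\,(\zeta-\zeta_p)^{1/2}\beta_p+\phi^{\rm reg},
\qquad b_p\equiv b(\zeta_p)\neq0 .
\label{local}
\eeq
Here $b$ and $\phi^{\rm reg}$ are holomorphic in $\zeta$ and the moduli, and
$(\beta_p,\phi^{\rm reg})$ is constant.

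(iii) {\it There is a unique section $\Psi_{XY}$ with
$\pa_\zeta\Psi_{XY}=XY\phi$.} Uniqueness follows from (i). For existence, take
loops $\ell_j$ based at $z=1$ which go around the boundary circle, the $r+1$
branch points and infinity, and whose product is trivial. Along $\ell_j$ a
primitive $\Psi$ of $XY\phi$ transforms as $\Psi\to M_j\Psi+c_j$.

Since $XYa=0$ and $XYs=0$, the expansions of $XY\phi$ on the circle and at
infinity have no constant term. By (\ref{local}) its expansion at $\zeta_p$ has
no term $(\zeta-\zeta_p)^{-1}$. In each case termwise integration gives a local
section, so $c_j\in(M_j-1)\hh$. The triviality of the product of the loops says
that $(c_j)$ lies in the kernel of the map
\beq
\bigoplus_j\,(M_j-1)\hh\longrightarrow\hh,\qquad
(c_j)\longmapsto\sum_j M_1\cdots M_{j-1}\,c_j .
\eeq
The image of this map is $\sum_j(M_j-1)\hh$. Its orthogonal complement consists
of the invariant vectors, so the map is onto by (i). The rank of $M_j-1$ is
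$n-r$ for the circle and $1$ for a branch point. At infinity it is at most
$n-1$, because the limit of $\pa_\zeta\phi$ is a nonzero fixed vector. The
dimension of the kernel is therefore at most
\beq
(n-r)+(r+1)+(n-1)-n=n .
\label{dimcount}
\eeq
The collections $c_j=(M_j-1)c$ with $c\in\hh$ lie in the kernel, and by (i) they
form a space of dimension $n$. They must fill the kernel, and then $\Psi+c$ is a
section. This dimension count is the one underlying Scott's inequality
\cite{Sc}.

We are now in a position to construct the prepotential. At $\zeta_p$,
(\ref{local}) gives
\beq
\left\{Z\phi,\ \pa_\zeta\phi,\ \Psi_{XY}\right\}
=\left\{-Z\zeta_p,\ 1,\ X\zeta_p\,Y\zeta_p\right\}
\frac{b_p\,\beta_p}{4(\zeta-\zeta_p)^{1/2}}+O(1).
\label{polar}
\eeq
If $f(z)$ is meromorphic on $|z|\geq1$ and bounded at infinity, the residues of
$f\,d\zeta$ at its finite poles add up to $f(\infty)-\bra f\ket$. We apply this
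to $f=(\Psi_{XY},Z\phi)$, whose mean is
\beq
\bra f\ket=(\bra\Psi_{XY}\ket,Za)+\sum_{l\neq0}\frac1l\,(XY\phi_l,Z\phi_{-l}).
\label{mean}
\eeq
The terms $l$ and $-l$ cancel, since $\phi_{-l}=\iota\phi_l$ and $\iota$ is an
orthogonal involution. Each branch point in $\mathcal R$ corresponds to $m$
poles in the $z$-plane. With $\Psi^\infty_{XY}$ the limit of $\Psi_{XY}$ on the
branch (\ref{infty}), we obtain
\beq
T(X,Y,Z)\equiv(\bra\Psi_{XY}\ket,Za)-(\Psi^\infty_{XY},\nu)\,Zs
=\frac m8\sum_{p=0}^{r}b_p^2\;X\zeta_p\,Y\zeta_p\,Z\zeta_p .
\label{cubic}
\eeq
The last expression shows that $T$ is totally symmetric. The sections
$W\Psi_{XY}$ and $X\Psi_{WY}$ have the same $\zeta$-derivative, so they are
equal by (i). The first expression then gives $WT(X,Y,Z)=XT(W,Y,Z)$. Hence there
is a function $\F(a_0,\ldots,a_r)$, unique up to a quadratic polynomial, with
\beq
XYZ\,\F=T(X,Y,Z).
\label{defF}
\eeq

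This function is the SW prepotential. To see this, write $v\in V$ as
$\sum_j(M_j^{-1}-1)v_j$, which is possible by (i). Let $C_v$ be the chain made
of the loops $\ell_j$ carrying the vectors $v_j$. Its boundary is the point
$z=1$ carrying $v$, so that $\int_{C_v}d\Psi=(v,\Psi(1))$ for any section
$\Psi$. Since $\iota v=v$, the image of $C_v$ under $(z,x)\to(1/z,\iota x)$ has
the same boundary. The difference of the two chains is a closed cycle $B_v$
which crosses the unit circle once with weight $v$. These are the cycles dual to
the $A$-cycles, and the two halves contribute equally to the period. Moreover
$(v,\Psi_{XY}(1))=(v,\bra\Psi_{XY}\ket)$, because $(v,\phi_l)=(v,\phi_{-l})$.
Therefore $XY\oint_{B_v}\phi\,d\zeta=2T(X,Y,v)$, that is,
\beq
\pa_v\F=\pi i\oint_{B_v}\lambda_{SW}
\label{special}
\eeq
up to terms of degree at most one in $a_0,\ldots,a_r$.

The dependence on the coupling is also explicit. By (\ref{polar}) the function
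$(\Psi_{XY},\pa_\zeta\phi)-(X\phi,Y\phi)$ has no poles, so its value at infinity
equals its mean. Integrating by parts on the circle, we get
\beq
(\Psi_{XY}^\infty,\nu)-(\nu,\nu)\,Xs\,Ys=-\tfrac12\,XY\bra(\phi,\phi)\ket .
\eeq
Again up to terms of degree at most one, this gives
\beq
\pa_s\F=\tfrac12(a,a)-\tfrac12(\nu,\nu)s^2+\sum_{l\geq1}(\phi_l,\iota\phi_l),
\label{matone}
\eeq
which is a five-dimensional form of Matone's relation \cite{Ma}. It fixes the
part of $\F$ which depends on $s$ alone and is not determined by
(\ref{special}).

Now let $\F_I$ be the matrix with entries
$(\F_I)_{JK}=\pa_{a_I}\pa_{a_J}\pa_{a_K}\F$, where $I,J,K=0,\ldots,r$. The
matrix $E_{pJ}=\pa_{a_J}\zeta_p$ is square and invertible by (ii), and
(\ref{cubic}) reads
\beq
\F_I={}^tE\;{\rm diag}\left(\tfrac m8\,b_p^2\,\pa_{a_I}\zeta_p\right)E .
\eeq
Since diagonal matrices commute, we arrive at our main result. {\it For every
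row of (\ref{table}), the exact prepotential of the curve (\ref{curve})
satisfies the WDVV equations
\beq
\F_I\,\mathcal G^{-1}\F_J=\F_J\,\mathcal G^{-1}\F_I,\qquad I,J=0,\ldots,r,
\label{wdvv}
\eeq
where $\mathcal G$ is any invertible linear combination of the $\F_K$.} We have
derived them for generic moduli at small $\mu$, and they persist under analytic
continuation. By (\ref{matone}) the matrix $\F_0$ tends to the nondegenerate
form
\beq
g=(da,da)-(\nu,\nu)\,ds^2
\label{metric}
\eeq
as $\mu\to0$, so one may take $\mathcal G=\F_0$.

Residue formulas for third derivatives go back to \cite{Kr},\cite{MMM}, and it
is known that they imply the WDVV equations when the number of residues equals
the number of moduli (see \cite{GM}). What is needed here is to find curves for
which this count holds, and to isolate the relevant periods on surfaces of high
genus. This is done by (\ref{count}) and (i)--(iii). Since there are $r+1$
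variables, (\ref{wdvv}) is nontrivial already for $G_2$. Note that in four
dimensions the scale $\Lambda$ cannot be added as a variable in this way. The
extended matrices discussed in \cite{IY} annihilate the vector $(\Lambda,a)$ by
homogeneity, and so they are not invertible.

The same proof gives the four-dimensional equations of
\cite{MMM},\cite{IY},\cite{HKM} in $r$ variables. There $\hh$ belongs to $G$
itself in the $ADE$ case, and to $A_{2r-1},D_{r+1},E_6,D_4$ for
$G=B_r,C_r,F_4,G_2$. The map $\sigma$ is the automorphism of order $m$ of the
finite diagram. The Toda curve is (\ref{curve}) at fixed $\mu$, with the
$\chi_j$ replaced by homogeneous basic invariants which are eigenfunctions of
$\sigma$. The invariants $k$ and $k^*$ have as their degree the dual Coxeter
number $h^\vee$ of $G$. At infinity $\phi$ grows like $z^{1/h^\vee}$ times a
regular vector \cite{Sp}, and $X\phi\to0$. The number $N$ is the number of roots
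divided by $h^\vee$, which equals $mr$. The count (\ref{dimcount}) becomes
$(n-r)+r+n-n=n$, and the derivation of (\ref{cubic}) and (\ref{wdvv}) is
otherwise unchanged.

We next show that (\ref{curve}) has the weak-coupling behavior of the gauge
theory with group $G$. Integrating (\ref{matone}) gives
\beq
\F=\tfrac12\,s\,(a,a)-\tfrac16(\nu,\nu)s^3+\F^{(0)}(a)
+\sum_{l\geq1}q^l\F^{(l)}(a).
\label{expansion}
\eeq
In the variable $w=\mu z$ the curve has the limit
$\chi_j=u_j+\delta_{jk}w$ as $q\to0$, with the solution
\beq
\phi=x_*+a+\sum_{l\geq1}x_l(a)\,w^l .
\eeq
The $x_l$ are derivatives of the inverse of the map $(\chi_j)$. They are
therefore rational in the exponentials of $a$, with poles only on the
hyperplanes $\alpha(a)\in2\pi i{\bf Z}$.

Properties (i)--(iii) and the formulas (\ref{cubic}) and (\ref{matone}) also
hold for the limit curve, without the sum in (\ref{matone}). Indeed, in their
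proofs the symmetry $z\to1/z$ served only to continue functions into the unit
disc and to cancel the sum in (\ref{mean}). Both steps are now automatic, as
$\phi$ is holomorphic in the disc. For generic $a$ the branch points $w_p$ and
the coefficients $b_p^2$ are holomorphic at $q=0$. Thus the third derivatives of
$\F^{(0)}$ are given by the tensor $T$ of the limit curve.

For the limit curve and $X,Y\in V$, let $Z$ be the vector field, no longer
constant, defined by $Z\zeta_p=-X\zeta_p\,Y\zeta_p$. By (\ref{polar}) the
section $\Psi_{XY}-Z\phi$ is bounded on the whole sphere, and it vanishes by the
argument in (ii). Then (\ref{cubic}) says $T(X,Y,\cdot)=g(Z,\cdot)$. Hence
$Zs=-(X,Y)/(\nu,\nu)$ and $Za=X\circ Y$, where $X\circ Y\in V$ is defined by
$(X\circ Y,v)=T(X,Y,v)$ for $v\in V$. Expanding $XY\phi=\pa_\zeta Z\phi$ in $w$,
we find
\beq
XY\,x_l=l\,(X\circ Y)\,x_l-l^2\,\frac{(X,Y)}{(\nu,\nu)}\,x_l,\qquad l\geq1.
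\label{GMsystem}
\eeq
This is a Gauss-Manin system of the type obeyed by twisted periods \cite{Du}.

Let $a$ be any point off the hyperplanes. No nonzero $v\in V$ has
$\pa_vx_l=0$ at $a$ for all $l$. Otherwise $\pa_v\phi$ would equal $v$ for all
$w$, whereas it vanishes at infinity. So (\ref{GMsystem}) can be solved for
$X\circ Y$ near $a$. We conclude that $T$ is rational in the exponentials, with
poles only on the hyperplanes.

The trace of $T$ now suffices to determine it. For the limit curve
$\pa_s\zeta_p=-1$, so that $g=-\frac m8\sum_pb_p^2\,d\zeta_p^2$. The eigenvalues
of $g^{-1}T(X,\cdot,\cdot)$ are thus $-X\zeta_p$. Since the leading coefficient
of $D$ is constant, $\prod_pw_p^m$ is a constant times $D(x_*+a)$. Using
$T(X,\pa_s,\pa_s)=0$ for $X\in V$, we obtain
\beq
X\,\nabla^2\F^{(0)}=-\frac1m\,X\log D(x_*+a),
\eeq
where $\nabla^2$ is the Laplacian on $V$. Put
\beq
f(\xi)=\frac{\xi^3}{12}-{\rm Li}_3(e^{-\xi}),\qquad
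f'''(\xi)=\frac12\coth\frac\xi2 .
\eeq
By (\ref{Dfixed}), all third derivatives of
$\F^{(0)}+\frac1m\sum_{\alpha\in\Delta_+}f(\alpha(a))$ are harmonic. A harmonic
function cannot have a pole along a hyperplane with $(\alpha,\alpha)\neq0$,
because the Laplacian would raise its order by two. So these derivatives are
finite sums of exponentials $e^{(\lambda,a)}$ with real $\lambda$, and
harmonicity leaves only $\lambda=0$. Therefore
\beq
m\F=\frac m4\,(a,a)\log q-\sum_{\alpha\in\Delta_+}f(\alpha(a))+P_3(a)
-\frac m6(\nu,\nu)s^3+O(q).
\label{oneloop}
\eeq
The cubic form $P_3$ is Weyl invariant, since the curve depends on $a$ only
through $u$. It vanishes unless $G=A_r$, where it is the Chern-Simons term.

As $m(a,a)$ is the invariant form of $G$ in the standard normalization,
(\ref{oneloop}) contains precisely the classical and one-loop terms of the gauge
theory on a circle \cite{Ne}. This is the test which the twisted relativistic
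Toda curves fail \cite{BO}. For $B_r$ and $D_r$ the coefficient $m(\nu,\nu)$ is
$2/(2r-3)$ and $1/(r-2)$. After a rescaling of variables these are the values
required by the perturbative WDVV equations in \cite{HM}. For $F_4$ and $G_2$ it
is $4/15$ and $9/10$.

Let us turn to the one-instanton term. We leave aside $A_r$ and $C_r$, whose
curves are known and for which this term depends on a discrete parameter. For
the other groups, instanton counting gives a constant times the character of the
ring of functions on the minimal nilpotent orbit \cite{inst},
\beq
H(a)=\sum_{\gamma\ {\rm long}}
\frac{1}{(1-e^{\gamma})(1-e^{-\gamma})
\prod_{\alpha(\gamma^\vee)=1}(1-e^{-\alpha})},
\label{hilbert}
\eeq
where the roots are evaluated at $a$ and the product has $2h^\vee-4$ factors.
On the other hand, (\ref{matone}) gives
\beq
\F^{(1)}=\tfrac12\,(x_1,\iota x_1),\qquad x_1=\frac{\pa x}{\pa\chi_k},
\qquad \sigma_0x_1=\omega x_1 .
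\eeq
Both functions are invariant under the affine Weyl group of $G$. We compare
their poles and their behavior at infinity.

Along the wall of an orbit $O$, the vector $x_1$ has at most a simple pole,
whose residue lies in the span of the $\beta_i$ with $i\in O$. For a short root
this span is fixed by $\sigma_0$, while $\omega\neq1$, so there is no pole. For
a long simple root $\gamma$ write $x_1=R/\gamma(a)+O(1)$, with $R$ defined on
$\gamma(a)=0$. In (\ref{GMsystem}) take $l=1$, $X=\gamma^\vee$ and
$\gamma(Y)=0$. The double pole gives $2\,YR=\gamma(X\circ Y)R$. Here
$\gamma(X\circ Y)=m\,T(\gamma^\vee,\gamma^\vee,Y)$, and so by (\ref{oneloop})
\beq
YR=-\frac14\sum_{\alpha(\gamma^\vee)=1}\alpha(Y)\coth\frac{\alpha(a)}2\;R .
\eeq
The double pole of $\F^{(1)}$ thus has a coefficient proportional to
$\prod_{\alpha(\gamma^\vee)=1}\sinh(\alpha(a)/2)^{-1}$. The same holds for $H$,
because only the terms $\pm\gamma$ in (\ref{hilbert}) contribute to it and the
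roots in the product add up to a multiple of $\gamma$.

For the groups considered, the hyperplanes of the long roots form a single orbit
of the affine Weyl group. Hence, for a suitable constant $C$, the difference
$\F^{(1)}-CH$ has at most simple poles. Invariance under reflections excludes
these, so it is a Laurent polynomial.

If ${\rm Re}\,x$ is dominant for $\tG$, the derivatives of $\chi_j$ are bounded
by a constant times $|e^{(\varpi_j,x)}|$. Cramer's rule then gives
\beq
\left|\frac{\pa x}{\pa\chi_k}\right|\leq{\rm const}\;
\frac{|e^{-(\varpi_k,x)}|}{\prod_{\beta>0}|1-e^{-(\beta,x)}|}.
\label{bound}
\eeq
The roots $\beta$ which vanish on $V$ have $e^{(\beta,x_*)}\neq1$ by
(\ref{Dfixed}). By Weyl covariance, $x_1$ therefore tends to zero when $a$ goes
to infinity in a generic real direction. So does every term of (\ref{hilbert}).
A Laurent polynomial with this property vanishes, and we conclude that
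\beq
\F^{(1)}(a)=C\,H(a).
\label{oneinst}
\eeq

The constant $C$ is not zero. If $R$ vanished, $x_1$ would have no poles and
would be zero by (\ref{bound}), contradicting $d\chi_k(x_1)=1$. Thus $R$ is a
nonzero multiple of $\sum_{j=0}^{m-1}\omega^{-j}\sigma_0^j\beta_i$ with
$i\in O$. The inner product of this vector with its image under $\iota$ has
modulus $2m$. For $m\leq2$ this is clear from $\iota=1$, and for $G_2$ it holds
because $\iota$ acts on $O$ as a transposition. So $C$ can be absorbed in the
normalization of $q$, and the one-instanton term is that of the gauge theory for
$B_r$, $D_r$ and all five exceptional groups.

It remains to take the four-dimensional limit of the two new curves. The
stabilizer of $x_*$ is the Weyl group of the affine diagram with the orbit of
the node $0$ deleted. This is $E_6$ for $G=F_4$ and $D_4$ for $G=G_2$, and
$\sigma$ acts on it as the diagram automorphism. Near $x_*$ we may replace the
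$\chi_j$ by homogeneous basic invariants $p_d(x-x_*)$ of this group, chosen to
be eigenfunctions of $\sigma$. For $F_4$ the neutral ones have degrees
$2,6,8,12$, the charged ones have degrees $1,5,9$, and $h^\vee=9$. For $G_2$ the
degrees are $2,6$ and $1,1,4,4$, and $h^\vee=4$.

Along the curve the charged invariants are $O(\mu)$, and the neutral ones are
constant up to $O(\mu^2)$. Now rescale $x-x_*$ by $\epsilon$, put
$\mu=(\epsilon\Lambda)^{h^\vee}$ and let $\epsilon\to0$. The neutral invariants
have degree less than $2h^\vee$ and become independent of $z$. The charged
invariants of degree less than $h^\vee$ tend to zero. By (\ref{sym}) the
remaining ones become
\beq
F_4:\ \ p_9=c\,\Lambda^9\left(z+\frac1z\right),\qquad\quad
G_2:\ \ p_4^{\pm}=c\,\Lambda^4z^{\pm1},
\eeq
with a constant $c$. If $c$ were zero, we would have
$x_1=o(\epsilon^{1-h^\vee})$ and $\F^{(1)}=o(\epsilon^{2-2h^\vee})$. This
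contradicts (\ref{oneinst}), since $H$ is of exact order $\epsilon^{2-2h^\vee}$.
The limits are therefore the Toda curves of $E_6^{(2)}$ and $D_4^{(3)}$, which
describe the four-dimensional $F_4$ and $G_2$ theories \cite{MaWa}.

Finally we comment on the status of the two new curves. The WDVV equations
(\ref{wdvv}) have been proved for them exactly. Their identification with the
gauge theories rests on (\ref{oneloop}) and (\ref{oneinst}), which hold at any
radius, and on the four-dimensional limit, which holds at any instanton number.
Higher instanton terms at finite radius can be generated from (\ref{matone}) by
inverting power series, and it would be desirable to compare them with the
blow-up equations, as was done for other groups in \cite{BO}. The results also
suggest where to look for the integrable system asked for in \cite{BO}. The
outer automorphism of the four-dimensional solution has appeared here as the
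action of a central element of a larger group near one of its fixed points. We
expect the corresponding Lax operator to lie in the loop group of $\tG$ twisted
by this central element, but we have not constructed it.

\newpage
\end{document}
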